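\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}
\title{Star-separated objects and regular completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Gran and Z.~Janelidze characterised star-regular categories by a condition on reflexive graphs, and proved that for a regular completion this condition can be checked on the projective cover. We give a short proof of both theorems by treating star-regularity one object at a time. A category is star-regular when all of its objects are \emph{star-separated}, while the condition on a projective cover says exactly that the objects of the cover are star-separated. Since this property passes to products and subobjects, the theorem on regular completions follows. It does not pass to quotients, which accounts for the different behaviour of exact completions. \\

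\noindent Math. Subj. Class. 2020: 18A35, 18E08, 18E13, 08B30.
\end{abstract}
\maketitle

\section{Introduction}

\emph{Star-regular categories}, due to M.~Gran, Z.~Janelidze and A.~Ursini \cite{GJU}, include both regular categories and the \emph{normal categories} of \cite{Jan}. They are regular categories with a chosen ideal of ``null'' morphisms, in which a regular epimorphism is determined by the \emph{star} of its kernel pair, i.e.~by the part of the kernel pair whose first component is null. In a pointed variety, this asks that congruences be generated by their $0$-classes.

M.~Gran and O.~Ngaha~Ngaha \cite{GN} found that, in such a category, any reflexive relation is coequalized by the same morphisms as its star. In \cite{GJ} this property was named $(\ast\pi_0)$, and two theorems were proved about it. The first says that it holds for all reflexive graphs as soon as it holds for (weak) kernel pairs. The second says that the regular completion \cite{CV} of a category $\mathbb{P}$ is star-regular precisely when it holds for the reflexive graphs in $\mathbb{P}$. The second theorem is proved there by transporting an arbitrary reflexive graph from the completion to $\mathbb{P}$. This involves a pullback along a product of covers, the stability of regular epimorphisms under products and pullbacks, and a comparison of the stars of the two graphs. A similar method is applied to $2$-star-permutability in \cite{Ara}.

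In this note we prove both theorems (see Theorems~\ref{ThmGraphs} and~\ref{ThmCompletion} below) by fixing the \emph{codomain} of the coequalizing morphism instead of the graph. This gives a property of a single object, whose definition mentions no limits and no kernels, and which is visibly inherited by products and subobjects. Graphs of the completion then need not be transported, stars need not be compared, and no stability property of regular epimorphisms is used. The only graph we construct is a covered kernel pair. At the end of the paper we look at the pointed case, where the same point of view shows why normality distinguishes regular from exact completions.

Several ingredients are borrowed. The computation in Lemma~\ref{LemGraph} is that of \cite[Theorem~2.2]{GJ}, adapted there from \cite{GN}, with its auxiliary objects and diagrams removed. Lemma~\ref{LemBasic}(a) restates the universal property of kernel stars \cite{GJU}, and Lemma~\ref{LemBasic}(b) is the usual closure property of a class of objects defined by implications (cf.~\cite{BH}). Covering a kernel pair by a projective object is a standard device from \cite{CV}. Our contribution is the reduction to a property of objects, together with Lemma~\ref{LemCover}. No result of \cite{GJ} is assumed in the proofs of the two theorems.

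\section{Star-separated objects and reflexive graphs}

A \emph{multi-pointed category} $(\mathbb{C},\mathcal{N})$ is a category $\mathbb{C}$ with an \emph{ideal} $\mathcal{N}$, i.e.~a class of morphisms which contains a composite whenever it contains one of its factors. A \emph{weak kernel} of a morphism $f$ is a morphism $k$ such that
$$ft\in\mathcal{N}\quad\Leftrightarrow\quad t\textrm{ factors through }k.$$
It is a \emph{kernel} when these factorisations are unique. Likewise, $(u,v)$ is a \emph{weak kernel pair} of $f$ when the pairs $(x,y)$ with $fx=fy$ are exactly those of the form $(ut,vt)$. A \emph{reflexive graph} is a diagram
$$\xymatrix{ G_1\ar@/^5pt/[r]^-{d}\ar@/_5pt/[r]_-{c} & G_0\ar[l]|-{e} }\qquad de=1_{G_0}=ce.$$
Taking $x=y=1$ shows that every weak kernel pair underlies a reflexive graph.

\subsection*{The condition $(\ast\pi_0)$.}
Let $d,c:G_1\rightarrow G_0$ be parallel morphisms and let $k$ be a (weak) kernel of $d$. The pair $(dk,ck)$ is called a \emph{(weak) star} of $(d,c)$. Following \cite{GJ}, we say that $(d,c)$ satisfies $(\ast\pi_0)$ when
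$$ldk=lck\quad\Rightarrow\quad ld=lc$$
for every object $L$ and every morphism $l:G_0\rightarrow L$. When this is required for just one object $L$ (and all $l$), we say that $(d,c)$ satisfies $(\ast\pi_0)$ \emph{at $L$}. The choice of $k$ is immaterial, as any two weak kernels of $d$ factor through each other.

\begin{definition}
An object $L$ of a multi-pointed category is \emph{star-separated} if any morphisms $f:X\rightarrow Y$ and $g:X\rightarrow L$ which satisfy
\begin{equation}\label{EqNull}
gx=gy\quad\textrm{whenever } fx=fy \textrm{ and } x\in\mathcal{N}
\end{equation}
also satisfy
\begin{equation}\label{EqAll}
gx=gy\quad\textrm{whenever } fx=fy.
\end{equation}
Here $(x,y)$ ranges over all pairs of parallel morphisms with codomain $X$.
\end{definition}

\begin{lemma}\label{LemBasic}
In a multi-pointed category with weak kernels:
\begin{enumerate}
\item A weak kernel pair of $f:X\rightarrow Y$ satisfies $(\ast\pi_0)$ if and only if \eqref{EqNull} implies \eqref{EqAll} for every morphism $g$ with domain $X$.

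\item If $(m_i:L\rightarrow L_i)_{i\in I}$ is jointly monomorphic and each $L_i$ is star-separated, then $L$ is star-separated.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Let $(u,v)$ be the weak kernel pair and $k$ a weak kernel of $u$. The pairs occurring in \eqref{EqAll} are the pairs $(ut,vt)$, and those occurring in \eqref{EqNull} are the pairs $(ukt,vkt)$. So \eqref{EqNull} means $guk=gvk$, and \eqref{EqAll} means $gu=gv$.

(b): If $g$ satisfies \eqref{EqNull}, then so does each $m_ig$. Hence each $m_ig$ satisfies \eqref{EqAll}, and therefore so does $g$.
\end{proof}

\begin{lemma}\label{LemGraph}
In a multi-pointed category with weak kernels, every reflexive graph satisfies $(\ast\pi_0)$ at every star-separated object.
\end{lemma}

\begin{proof}
In the notation above, let $ldk=lck$ with $L$ star-separated. If $dx=dy$ and $x\in\mathcal{N}$, then $dx=dy\in\mathcal{N}$, so $x$ and $y$ factor through $k$ and
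$$lcx=ldx=ldy=lcy.$$
Thus $f=d$ and $g=lc$ satisfy \eqref{EqNull}, and hence \eqref{EqAll}. Taking $x=1_{G_1}$ and $y=ed$ gives $lc=lced=ld$.
\end{proof}

The following is \cite[Theorem~2.2]{GJ}, with condition (c) added.

\begin{theorem}\label{ThmGraphs}
Let $(\mathbb{C},\mathcal{N})$ be a multi-pointed category which has weak kernels and weak kernel pairs. The following are equivalent:
\begin{enumerate}
\item All reflexive graphs satisfy $(\ast\pi_0)$.
\item All weak kernel pairs satisfy $(\ast\pi_0)$.
\item All objects are star-separated.
\end{enumerate}
If $\mathbb{C}$ has kernel pairs, the list can be extended by:
\begin{enumerate}\setcounter{enumi}{3}
\item All reflexive relations satisfy $(\ast\pi_0)$.
\item All kernel pairs satisfy $(\ast\pi_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b) and (a)$\Rightarrow$(d)$\Rightarrow$(e) are passages to special cases. Lemma~\ref{LemBasic}(a) gives (b)$\Rightarrow$(c) and, when kernel pairs exist, (e)$\Rightarrow$(c). Lemma~\ref{LemGraph} gives (c)$\Rightarrow$(a).
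\end{proof}

A regular multi-pointed category with kernels is \emph{star-regular} \cite{GJU,GJ} when each regular epimorphism is a coequalizer of the star of its kernel pair.

\begin{corollary}\label{CorStar}
A regular multi-pointed category with kernels is star-regular if and only if it satisfies the equivalent conditions of Theorem~\ref{ThmGraphs}.
\end{corollary}

\begin{proof}
In a regular category kernel pairs have coequalizers, and each regular epimorphism is the coequalizer of its kernel pair. Also, each kernel pair is the kernel pair of its coequalizer. So star-regularity says that each kernel pair has the same coequalizer as its star, which is condition (e).
\end{proof}

\section{Projective covers and regular completions}

In this section $(\mathbb{C},\mathcal{N})$ is a regular multi-pointed category with kernels, and $\mathbb{P}$ is a \emph{projective cover} of $\mathbb{C}$. That is, $\mathbb{P}$ is a full subcategory such that:
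\begin{itemize}
\item morphisms with domain in $\mathbb{P}$ lift along regular epimorphisms;
\item each object $X$ of $\mathbb{C}$ has a \emph{cover}, i.e.~a regular epimorphism $Q\rightarrow X$ with $Q$ in $\mathbb{P}$.
\end{itemize}
We first show that Lemma~\ref{LemGraph} has a converse, for which graphs in $\mathbb{P}$ suffice.

\begin{lemma}\label{LemCover}
An object $L$ of $\mathbb{C}$ is star-separated if and only if every reflexive graph in $\mathbb{P}$, regarded as a graph in $\mathbb{C}$, satisfies $(\ast\pi_0)$ at $L$.
\end{lemma}

\begin{proof}
The `only if' part is contained in Lemma~\ref{LemGraph}. For the `if' part, let $f:X\rightarrow Y$ and $g:X\rightarrow L$ satisfy \eqref{EqNull}. Choose a cover $q$ of $X$, and let $(d,c)$ be the kernel pair of $fq$ precomposed with a cover of its domain:
$$\xymatrix{ R\ar@<3pt>[r]^-{d}\ar@<-3pt>[r]_-{c} & Q\ar@{->>}[r]^-{q} & X\ar[r]^-{f}\ar[d]_-{g} & Y \\ & & L & }$$
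By projectivity, every pair $a,b:T\rightarrow Q$ with $T$ in $\mathbb{P}$ and $fqa=fqb$ has the form $(dt,ct)$. The case $a=b=1_Q$ shows that $(d,c)$ is a reflexive graph in $\mathbb{P}$. If $k$ is a kernel of $d$, then $qdk\in\mathcal{N}$ and $fqdk=fqck$, so $gqdk=gqck$ by \eqref{EqNull}. The hypothesis now gives $gqd=gqc$.

To deduce \eqref{EqAll}, let $x,y:T\rightarrow X$ satisfy $fx=fy$. Since covers are epimorphisms, we may assume that $T$ is in $\mathbb{P}$. Then $x$ and $y$ lift along $q$, so $(x,y)=(qdt,qct)$ for some $t$, and $gx=gy$.
\end{proof}

The morphisms of $\mathbb{P}$ which belong to $\mathcal{N}$ form an ideal $\mathcal{N}_\mathbb{P}$ of $\mathbb{P}$. As in \cite{GJ}, we use the description of regular completions from \cite{CV}: the category $\mathbb{C}$ is a \emph{regular completion} of its projective cover $\mathbb{P}$ when each object of $\mathbb{C}$ admits a monomorphism into a finite product of objects of $\mathbb{P}$. Parts (a) and (b) of the next result contain \cite[Theorem~3.3]{GJ}.

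\begin{theorem}\label{ThmCompletion}
Let $\mathbb{P}$ be a projective cover of a regular multi-pointed category $(\mathbb{C},\mathcal{N})$ with kernels. All reflexive graphs in $(\mathbb{P},\mathcal{N}_\mathbb{P})$ satisfy $(\ast\pi_0)$ if and only if all objects of $\mathbb{P}$ are star-separated in $\mathbb{C}$. Consequently:
\begin{enumerate}
\item If $(\mathbb{C},\mathcal{N})$ is star-regular, then all reflexive graphs in $(\mathbb{P},\mathcal{N}_\mathbb{P})$ satisfy $(\ast\pi_0)$.

\item The converse holds whenever each object of $\mathbb{C}$ admits a jointly monomorphic family of morphisms into objects of $\mathbb{P}$. In particular, it holds when $\mathbb{C}$ is a regular completion of $\mathbb{P}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(d,c)$ be a graph in $\mathbb{P}$, let $k$ be a kernel of $d$ in $\mathbb{C}$, and let $p$ be a cover of the domain of $k$. Then $kp$ is a weak kernel of $d$ in $(\mathbb{P},\mathcal{N}_\mathbb{P})$, because a morphism with domain in $\mathbb{P}$ factors through $k$ if and only if it factors through $kp$. As $p$ is an epimorphism, $(\ast\pi_0)$ for $(d,c)$ in $\mathbb{P}$ is therefore the same as $(\ast\pi_0)$ in $\mathbb{C}$ at every object of $\mathbb{P}$. The first assertion now follows from Lemma~\ref{LemCover}.

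By Corollary~\ref{CorStar}, star-regularity means that all objects of $\mathbb{C}$ are star-separated. This gives (a) at once, and (b) by Lemma~\ref{LemBasic}(b).
\end{proof}

Lemma~\ref{LemCover} and Corollary~\ref{CorStar} also give a criterion for arbitrary projective covers, and so for exact completions.

\begin{corollary}
The category $(\mathbb{C},\mathcal{N})$ is star-regular if and only if every reflexive graph in $\mathbb{P}$ satisfies $(\ast\pi_0)$ when regarded as a graph in $\mathbb{C}$.
\end{corollary}

\begin{remark}
The proof of Lemma~\ref{LemCover} uses only kernels, kernel pairs and covers. Beyond that, regularity enters Theorem~\ref{ThmCompletion} only through the existence of coequalizers of kernel pairs, in Corollary~\ref{CorStar}.
\end{remark}

\section{The pointed case}

Let $\mathbb{C}$ be a pointed regular category and let $\mathcal{N}$ consist of its zero morphisms, so that star-regularity is normality. Condition \eqref{EqNull} now says that $g$ vanishes on the kernel of $f$. For a regular epimorphism $f$, condition \eqref{EqAll} says that $g$ factors through $f$. Thus $L$ is star-separated when every regular epimorphism has the universal property of the cokernel of its kernel with respect to morphisms into $L$.

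It was observed in \cite{GJ} that $(\ast\pi_0)$ for the reflexive graphs in $\mathbb{P}$ makes the regular completion of $\mathbb{P}$ normal, but not necessarily its exact completion. Theorem~\ref{ThmCompletion} locates the difference. In either completion, the condition says that the objects of $\mathbb{P}$ are star-separated. The objects of the regular completion are subobjects of products of these, and so inherit the property. Those of the exact completion are in general only quotients of them, and quotients need not inherit it. This can be seen in the variety used in \cite[Example~4.3]{GJ}.

\begin{example}
Consider algebras with a constant $0$ and a binary operation $\delta$ subject to $\delta(a,a)=0$. Any such algebra $L$ in which $\delta(a,b)=0$ implies $a=b$ is star-separated. Indeed, if $g:X\rightarrow L$ vanishes on the kernel of $f$ and $f(a)=f(b)$, then $\delta(a,b)$ lies in that kernel, so $\delta(g(a),g(b))=0$ and $g(a)=g(b)$. This applies to free algebras: their elements are the terms with no subterm of the form $\delta(w,w)$, and for two distinct such terms $w,w'$ the term $\delta(w,w')$ is again one of them, different from $0$.

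Now give $X=\{0,1,2\}$ and $L=\{0,1\}$ the operation $\delta$ with constant value $0$. Define homomorphisms $f,g:X\rightarrow L$ by $f(1)=f(2)=g(1)=1$ and $g(2)=0$. The kernel of $f$ is trivial, so \eqref{EqNull} holds, while \eqref{EqAll} fails. Hence $L$ is not star-separated, although it is a quotient of a free algebra.
\end{example}

\end{document}
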